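\RequirePackage{fix-cm}
\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantized electromagnetic field and cosmic censorship}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We analyse the thought experiment in which an extremal Kerr black hole absorbs a test electromagnetic field, with the field quantized, so that the null energy condition fails. We prove that in every Hadamard state of at most polynomial growth at spatial infinity, the time-averaged change in $M^2-a^2$ exceeds the classical contribution of the mean field by an amount that grows at least linearly in time. The lower bound on the rate is strictly positive, does not depend on the state, and is given explicitly by the superradiant amplification factors. No symmetry, stationarity or decay of the state is assumed. Thus no incident light can overspin the black hole in the long run, or even keep it extremal.
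\end{abstract}

\section{Introduction}

According to the weak cosmic censorship conjecture \cite{penrose}, the singularities that develop from generic regular initial data cannot be seen from far away. The Kerr family offers a simple test, because it has an event horizon only when
\begin{equation}
M^2\geq a^2,\qquad a=J/M. \label{bound}
\end{equation}
One starts from an extremal black hole, which saturates (\ref{bound}), and tries to make it absorb too much angular momentum for the energy it gains.

Wald showed that test particles fail to do this \cite{wald}. D\"uzta\c{s} proved the same for an arbitrary classical test electromagnetic field \cite{duztas}, and Nat\'ario, Queimada and Vicente for all test fields obeying the null energy condition on the horizon \cite{nqv}. Sorce and Wald included second order effects for nearly extremal black holes \cite{sw}. Their work has been continued to higher orders \cite{sang} and recast in terms of trapped surfaces \cite{fyy}. All these results rest on the null energy condition. They also leave no margin, since the classical change in $M^2-a^2$ can be arbitrarily small.

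The real electromagnetic field is quantized, and it violates that condition. Ford and Roman sent negative energy into extremal charged black holes, and found that the size and duration of a violation obey an uncertainty-type inequality \cite{fr1,fr2}; see \cite{sharp} for recent bounds on such violations. In four dimensions, however, the null energy on a finite piece of a light ray has no state-independent lower bound \cite{fewrom}. Its integral over a complete generator is known to be nonnegative for a scalar field on bifurcate Killing horizons, in a restricted class of states \cite{wy}, and in the near-horizon geometries of spherical extremal black holes \cite{rosso}.

A separate line of work suggested that single quanta can overspin a black hole \cite{matsas}. The answer given in \cite{hod,sd} was that spontaneous superradiant emission \cite{sc,unruh,page} acts in the opposite direction. Those arguments, like the calculations of stimulated emission in \cite{bm,pw}, work mode by mode in a prescribed state. They do not decide whether squeezed light, possibly entangled with the field near the black hole, can cancel the spontaneous emission or reverse its effect.

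In this work we prove that it cannot. We allow every Hadamard state whose initial data grow at most polynomially at spatial infinity. We show that, averaged over long times, $M^2-a^2$ increases at least at the rate $4M\Gamma$, on top of the classical contribution found in \cite{duztas}, where
\begin{equation}
\Gamma=\frac{\hbar}{\pi}\sum_{l\geq m\geq1}\int_0^{m\Omega}(m\Omega-\omega)\,Z_{lm}(\omega)\,d\omega>0. \label{Gamma}
\end{equation}
Here $\Omega=1/2M$, and $Z_{lm}$ is the fractional energy gain of a superradiant electromagnetic wave. Without any condition on growth, we show that the averaged change is bounded below for all time. The precise statement closes Section~\ref{sec:test}. As in \cite{duztas}, the field is a test field on a fixed background.

Several ideas are borrowed. The restriction of the two-point function to a horizon follows Kay and Wald \cite{kw}, with near-horizon scaling in place of their boost symmetry. The Fourier decomposition of the flux is the one used for quantum inequalities \cite{fewster}. Tracing late wave packets back to the short-distance singularity is the method of Fredenhagen and Haag \cite{fh}, and the commutator estimate for superradiant modes is a form of the noise bound for linear amplifiers \cite{caves}. The main new step is a bound on the infinitely many high angular momenta that uses the state only at early times.

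\section{The electromagnetic field in extremal Kerr geometry}
\label{sec:review}

This section collects the facts that we need. We set $G=c=\hbar=1$ and, until the final statement, $M=a=1$. The signature is $(-+++)$, and $T_{ab}=F_{ac}F_b{}^c-\frac14g_{ab}F_{cd}F^{cd}$. The notation $O(T^{-\infty})$ means $O(T^{-n})$ for every $n$.

\subsection{Geometry}

Let $(v,r,\theta,\phi)$ be ingoing Kerr coordinates, and put
\[
x=r-1,\qquad t=v-x,\qquad \varphi=\phi-v/2,\qquad y=(\theta,\varphi),\qquad \Sigma=r^2+\cos^2\theta .
\]
The horizon $H$ is $x=0$. Its Killing generator is $\xi=\partial_t$, and on $H$ the coordinate $t=v$ is an affine parameter. The sections of $H$ have a $v$-independent metric $\gamma$ with area element $dA$.

In the rescaled coordinates $\tau=\varepsilon t$, $X=x/\varepsilon$, the inverse metric is
\begin{align}
\Sigma\,g_\varepsilon^{-1}={}&X^2D^2+2\left[(r^2+1)\partial_\tau-X(1+\tfrac12\varepsilon X)\partial_\varphi\right]D\nonumber\\
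&+\partial_\theta^2+\left[\varepsilon\sin\theta\,\partial_\tau+(\csc\theta-\tfrac12\sin\theta)\partial_\varphi\right]^2, \label{metric}
\end{align}
where $D=\partial_X-\varepsilon^2\partial_\tau$ and $r=1+\varepsilon X$. This family is smooth for $0\leq\varepsilon\leq1$, and $g_0$ is the near-horizon metric of \cite{bh}.

Setting $\varepsilon=1$, one checks that $dt$ is timelike for $r>0$ and that $(x^2/2r)\,dt-dx$ is causal, with the same orientation. Hence, on future directed causal curves with $r\geq1/2$,
\begin{equation}
dx/dt\leq x^2,\qquad dX/d\tau\leq X^2. \label{causal}
\end{equation}
In particular, two points of $H$ are causally related only if they lie on one generator. Our spacetime is the domain of dependence of $\{t=0,\ r>1/2\}$. It contains the exterior and the horizon for $t\geq0$.

\subsection{Superradiant modes}

Fix $l\geq m\geq1$ and a helicity. For $0<\alpha<m\Omega$ put $\omega=m\Omega-\alpha$. Let $u_\alpha$ be the complex conjugate of the Maxwell mode with labels $(l,m,\omega)$ that is purely outgoing at infinity. It is obtained by differentiation from Teukolsky's separated solutions \cite{teuk,tp,chandra}, and $\mathcal L_\xi u_\alpha=-i\alpha u_\alpha$.

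Let $z=v-2r_*$, with $r_*=r+2\ln x-2/x$. The asymptotic theory of the radial equation at its two irregular singular points \cite{olver} gives
\begin{equation}
u_\alpha=e^{-i\alpha v}a^{\rm in}+e^{-i\alpha z}a^{\rm out}\quad(0<x\leq2),\qquad
u_\alpha=e^{-i\alpha z}a^\infty\quad(x\geq1). \label{modes}
\end{equation}
The amplitudes are $\xi$-invariant, and each of the two terms in the first formula is a solution. The following hold locally uniformly in $\alpha$.
\begin{itemize}
\item $a^{\rm in}$ is smooth in $(\alpha,x,y)$ up to $x=0$.
\item $a^{\rm out}$ and all its derivatives by $\partial_\alpha$, $\partial_y$ and $x\partial_x$ are bounded by a fixed power of $1/x$.
\item $a^\infty$ and all its derivatives in $\alpha$ and in Kerr--Schild Cartesian coordinates are bounded.
\end{itemize}

Write $T_{ab}(u,u')$ for the symmetric bilinear form associated with $T_{ab}$. The current $-T^a{}_b(\bar u_\alpha,u_\alpha)\xi^b$ is conserved. There are no nonzero modes on extremal Kerr that are both ingoing at the horizon and outgoing at infinity, for real $\omega\neq0,m\Omega$ \cite{tdc}. So $a^{\rm out}\neq0$, and we normalize its outward flux to $1$.

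The energy balance of \cite{tp} then says that the first term of (\ref{modes}) carries the flux $1+Z$ into the horizon, where $Z=Z_{lm}(\omega)$. This is the usual amplification factor, because the flux is an indefinite Hermitian form on the two-dimensional space of radial solutions, which makes the reflection coefficients from the two sides equal in modulus. The flux $-Z$ at infinity is $-\alpha/\omega$ times a positive energy flux, so $Z>0$.

On $H$, with $E_A=F_{tA}$, we have $T_{ab}\xi^a\xi^b=\gamma^{AB}E_AE_B$. The field of the first term of (\ref{modes}) is therefore
\begin{equation}
E=\sqrt{1+Z}\;e^{-i\alpha v}\,Y,\qquad \int|Y|^2dA=1. \label{profile}
\end{equation}
For fixed $\alpha$, the one-forms $Y$ belonging to different $l$, $m$ or helicity are orthogonal. This follows from the orthogonality of the spin-weighted spheroidal harmonics and of the two circular polarizations.

\subsection{Quantum states}

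The quantized field $F(h)$ is smeared with compactly supported two-forms $h$. It obeys Maxwell's equations and the usual commutation relations \cite{dl}, so that $F(\Box h)=0$ for the Hodge wave operator $\Box$. For a state with vector $\Psi$ we write
\[
W(h,h')=\langle F(h)F(h')\rangle,\qquad \|A\|^2=\langle A^\dagger A\rangle=\|A\Psi\|^2 .
\]
The state is \emph{Hadamard} if the wave front set of $W$ contains only elements $(p,k;p',-k')$ in which $k$ is a null covector of positive frequency and $k'$ is its parallel transport along the null geodesic \cite{radz,sv,fp}.

Choose a pseudodifferential operator $Q$ of order zero, with kernel supported close to the diagonal, that is microlocally $1$ near one half of the null cone and $0$ near the other. For the appropriate choice of halves, the Hadamard condition gives
\begin{equation}
\|F(Qh)\|+\|F((1-Q)h)^\dagger\|\leq C_k\|h\|_{H^{-k}} \label{Q}
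\end{equation}
for every $k$ and all $h$ supported in a fixed compact set; compare \cite{svw}. In particular the mean field $F^{\rm cl}=\langle F\rangle$ is a smooth classical solution.

Fix a small $t_0>0$. We call the state \emph{tempered} if, for some $k$,
\begin{equation}
\|F(h)\|\leq C\,\|(1+r)^kh\|_{C^k} \label{tempered}
\end{equation}
for all $h$ supported in $\{0\leq t\leq t_0,\ r\geq3/4\}$, the norm being taken in Kerr--Schild coordinates. This restricts only the initial data near spatial infinity, and it allows infinite incident energy.

Such states exist by the deformation argument of \cite{fnw}. Multiply the Kerr--Schild term of the metric by a cutoff that vanishes for $r\leq1/4$ and for $t\leq-2$, and propagate any tempered Hadamard state of Minkowski space to $t=0$. The Hadamard property is preserved, and uniform energy estimates give (\ref{tempered}).

The Hadamard parametrix for one-forms is
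\[
H_{ab'}=\frac1{8\pi^2}\left(\frac{U_{ab'}}{\sigma_+}+V_{ab'}\ln\sigma_+\right),\qquad \sigma_+=\sigma+i0(t-t').
\]
Here $\sigma$ is half the squared geodesic distance, $U_{ab'}=g_{ab}$ at coincidence, and $V$ is a Borel sum of the Hadamard series, with cutoffs depending only on $\sigma$.

Choose an angular distance $d_0$ and then $\delta\ll d_0$ so that, for all $0\leq\varepsilon\leq1$, two things hold in the box
\[
\mathcal B=\{|\tau|,|X|<4\delta\}.
\]
Points at angular distance at most $d_0$ lie in a common convex normal neighbourhood, and $\sigma>0$ when that distance is between $d_0/2$ and $d_0$. Let $\chi_0(y,y')$ be a cutoff that falls from $1$ to $0$ in this range, and put $\mathsf H=(d\otimes d)(\chi_0H)$. The coefficients of $\mathsf H$, and the kernels obtained by applying $\Box$ to either of its arguments, are smooth on $\mathcal B\times\mathcal B$, jointly with $\varepsilon\in[0,1]$. For $\varepsilon>0$ these are one and the same geometric object, written in different coordinates.

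In a causally convex normal neighbourhood $W-\mathsf H$ is smooth. Indeed, its wave front set is one-sided, while its antisymmetric part is smooth \cite{sv}. A segment of a generator in $\mathcal B$ has such a neighbourhood, since it is the only causal curve joining its ends. Points on different generators are not causally related. Hence $W-\mathsf H$ is smooth near the part of $H\times H$ in $\mathcal B\times\mathcal B$, and taking $\varepsilon$ small covers any finite range of $v$. The renormalized $\langle T_{ab}\rangle$ is formed from the coincidence limit of $W-\mathsf H$, up to local curvature terms \cite{hw}.

\section{Testing cosmic censorship with the quantized field}
\label{sec:test}

We use the indicator $CCC=M^2-a^2$ of \cite{duztas}. At extremality its first order change is $4M(\delta M-\Omega\,\delta J)$. The combination in brackets is the flux through the horizon of the current associated with $\xi$, so the change up to advanced time $v$ is
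\begin{equation}
\delta(CCC)(v)=4M\int_0^v\mathcal P(v')\,dv',\qquad
\mathcal P(v)=\int\langle T_{ab}\rangle\xi^a\xi^b\,dA. \label{flux}
\end{equation}
Classically $\mathcal P=\int|E|^2dA\geq0$. In the quantum theory it can have either sign.

\subsection{The field on the horizon}

Let $f^A(v,y)$ be smooth and compactly supported in $v>0$. Take an even bump function $\rho\geq0$ of integral one, and define
\[
E_\eta(f)=\int\eta^{-1}\rho(x/\eta)\,f^A(t,y)\,F_{tA}\;dt\,dx\,dA .
\]
We show that $E_\eta(f)\Psi$ converges as $\eta\to0$, and that the limits satisfy
\begin{equation}
\langle E(f)E(f')\rangle=-\frac1{4\pi}\int\frac{\gamma\big(f(v,y),f'(v',y)\big)}{(v-v'-i0)^2}\,dv\,dv'dA+w(f,f'). \label{horizon}
\end{equation}
Here $w$ is a smooth, real, symmetric kernel, and
\begin{equation}
\mathcal P(v)=\int\gamma^{AB}w_{AB}(v,y;v,y)\,dA. \label{diag}
\end{equation}

Pull $\sigma$, $U$ and $V$ back to $H\times H$. Fix $v,v'$, evaluate these quantities in the metric $g_\varepsilon$ at $\tau=\varepsilon v$, $\tau'=\varepsilon v'$, and let $\varepsilon\to0$. Since $\partial_t=\varepsilon\partial_\tau$, every component with a $t$ index vanishes. For the same reason $\sigma$, $U_{AB'}$ and $V_{AB'}$ are independent of $v$ and $v'$. The argument also shows that the $\xi\xi$ component of every local curvature tensor vanishes on $H$, so $\mathcal P$ has no renormalization ambiguity.

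Let $w$ be the restriction of the $E$--$E$ components of $W-\mathsf H$ to $H\times H$. Then (\ref{diag}) holds. For $y\neq y'$ the corresponding components of $\mathsf H$ vanish, because they are $v$ derivatives of $v$-independent functions, and $W$ is real and symmetric there. By continuity $w$ is real and symmetric everywhere.

It remains to evaluate $\mathsf H$ on test forms of widths $\eta'\leq\eta$. Integration by parts pairs $\chi_0H_{ab'}$ with the current whose angular part is $-\partial_tf^A$ and whose $t$ part is ${\rm div}f$, and with the similar current for $f'$. Integrate first over $y'$. As a function of $y'$, $\sigma$ has a single nondegenerate minimum $\sigma_0$, and at $x=x'=0$ this lies at $y'=y$ with Hessian $\gamma$. The Morse lemma gives, for a smooth amplitude $b$,
\begin{equation}
\int\frac{b\;dA'}{\sigma\pm i0}=-2\pi b_*\ln(\sigma_0\pm i0)+\mbox{a continuous term}, \label{morse}
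\end{equation}
where $b_*$ is smooth and equals $b|_{y'=y}$ when $x=x'=0$.

The term $V\ln\sigma_+$ also gives a continuous contribution. At $x=x'=0$ the continuous terms are bilinear in $\partial_vf$ and $\partial_{v'}f'$, with coefficients independent of $v,v'$. They therefore integrate to zero.

Along a generator $\nabla\sigma=(v-v')\xi$, and $g(\xi,\partial_x)=\Sigma/2$ on $H$. With $x=\eta s$ and $x'=\eta s'$ we thus have, in $C^2$,
\[
\sigma_0/\eta=\tfrac12\Sigma\,(t-t')(s-s')+O(\eta).
\]
The integrated coefficient of $\ln\eta$ in (\ref{morse}) is $O(\eta)$, by the cancellation just used. The second derivative of $\sigma_0/\eta$ along $\partial_t+\partial_s$ is bounded away from zero. So $\ln|\sigma_0/\eta|$ is uniformly integrable, and we may pass to the limit.

Since $\rho$ is even, $s-s'$ has either sign with weight $1/2$. Up to terms independent of $v,v'$, which again drop out, the logarithm therefore averages to
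\[
\ln|v-v'|+\tfrac{i\pi}2\,{\rm sgn}(v-v')=\ln(v-v'-i0)+\tfrac{i\pi}2 .
\]
The limit is $-(4\pi)^{-1}\int\gamma(\partial_vf,\partial_{v'}f')\ln(v-v'-i0)\,dv\,dv'dA$, which is the first term of (\ref{horizon}). It does not depend on how $\eta,\eta'\to0$, so the vectors $E_\eta(f)\Psi$ form a Cauchy family. This proves the claim.

From now on $f(v)=q(v/T)$, with $q$ real, smooth and compactly supported in $(0,\infty)$, and $\hat f(k)=\int fe^{ikv}dv$. For a one-form $Y$ of unit norm on the sphere put
\[
A(\alpha,Y)=E(fe^{i\alpha v}\bar Y).
\]
Because $-(v-i0)^{-2}=\int_0^\infty ke^{-ikv}dk$, equation (\ref{horizon}) gives
\begin{equation}
[A,A^\dagger]=\tfrac12\alpha\|f\|^2,\qquad \|A\|^2=n_0(\alpha)+w(\alpha,Y). \label{AA}
\end{equation}
Here $\|f\|$ is the $L^2$ norm, $w(\alpha,Y)$ is the contribution of $w$, and
\[
n_0(\alpha)=\frac1{4\pi}\int_0^\infty k\,|\hat q(k+\alpha T)|^2dk,\qquad
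\frac1\pi\int_0^\infty n_0\,d\alpha=\frac{\|q'\|^2}{8\pi T}.
\]

Let $Y_j$ be a real orthonormal eigenbasis of the Hodge Laplacian of $\gamma$ on one-forms. Its eigenvalues $\lambda_j$ are comparable to $j$. By (\ref{diag}), Parseval's formula and the symmetry of $w$,
\begin{equation}
\int f^2\mathcal P\,dv=\frac1\pi\sum_j\int_0^\infty w(\alpha,Y_j)\,d\alpha. \label{sum}
\end{equation}
Each term is at least $-\|q'\|^2/8\pi T$. These bounds cannot be summed over $j$, so large $j$ needs a separate argument.

\subsection{High angular momenta}

Fix $0<\nu\leq1$. We prove that in every Hadamard state, for large $T$ and every $n$,
\begin{equation}
w(\alpha,Y_j)\geq-C_n\,j^{-n}\qquad\mbox{if}\quad j\geq T^\nu,\quad 0\leq\alpha T\leq\lambda_j^{1/4}. \label{high}
\end{equation}
The reason is that these modes already lie very close to the horizon at $t=0$, where the Hadamard condition controls them.

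After multiplying $T$ by a constant we may assume ${\rm supp}\,q\subset(0,\delta/4)$. Put $\varepsilon=1/T$. Norms of test forms refer to the coordinates $(\tau,X,y)$ unless we say otherwise. Let $h$ be the test form of $E_\eta(fe^{i\alpha v}Y_j)$, with $\eta T$ small.

Call a quantity \emph{negligible} if it is $O(j^{-\infty})$ uniformly in $T$, $\alpha$ and $\eta$. Fixed powers of $T$ or $\lambda_j$ do not affect this property. It suffices to bound $(W-\mathsf H)(\bar h,h)$ below by a negligible quantity, and then let $\eta\to0$.

\paragraph{Moving the observable to early times.}
Let $G$ be the advanced Hadamard parametrix of $\Box$ on two-forms, cut off by $\chi_0$ \cite{friedlander}. Its kernel is $b_1\delta(\sigma)+b_2\mathbf 1_{\sigma\leq0}$, restricted to $p$ in the past of $p'$, and $\Box G=1+S$. The kernels $b_1$, $b_2$ and $S$ are smooth, uniformly in $\varepsilon$.

Let $\Theta(t)$ rise from $0$ to $1$ in the middle third of $(0,t_0)$. Let $\chi(\tau,X)$ equal $1$ for $|\tau|,|X|\leq\delta/2$ and be supported in $|\tau|,|X|<\delta$. Then
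\begin{gather}
h=\Box(\Theta\chi Gh)+h_0+h_1, \label{decomp}\\
h_0=-[\Box,\Theta]\chi Gh,\qquad h_1=-\Theta\big([\Box,\chi]Gh+\chi Sh\big).\nonumber
\end{gather}
Hence $F(h)=B+R$, with $B=F(h_0)$ and $R=F(h_1)$. The forms $Gh$ and $h_0$ are bounded by a fixed power of $j$ in a fixed negative Sobolev norm. We need two finer estimates.

\smallskip
(a) $h_1$ is negligible in every $C^k$.

(b) For every $n$ there is a $k$ such that, for all smooth $\psi$,
\begin{equation}
|\langle h_0,\psi\rangle|\leq C_nj^{-n}\max_{i\leq k}\;\sup_{|X|\leq\delta}|\partial_X^i\psi|. \label{b}
\end{equation}

Both rest on the following observation. Suppose that the derivative of $\sigma$ in one coordinate does not vanish where $\sigma=0$. Integrating the kernel of $G$ against a function of that coordinate then gives a smooth function of all the others, as one sees by using $\sigma$ as the integration variable. Its $C^k$ norm involves at most $k+1$ derivatives of the function, in that coordinate alone. A further integration against $Y_j$ gains $\lambda_j^{-n}$ at the cost of $2n$ derivatives in $y'$.

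For (a), the term containing $S$ is negligible because $S$ is smooth. In the other term, let $p\in{\rm supp}\,d\chi$ have $\tau\geq0$ and lie on the past light cone of $p'\in H$, with $\tau'\in{\rm supp}\,q$. Then $p\notin H$, so the null geodesic from $p$ to $p'$ is not a generator. Therefore $\partial_{\tau'}\sigma\neq0$. By compactness this holds uniformly in $\varepsilon$, and for $p'$ close to $H$. Integrating against $q(\tau')e^{i\alpha T\tau'}$ and then against $Y_j$, we bound $Gh$ in $C^k$ on this set by a fixed power of $T$ times
\[
C\lambda_j^{-n}(1+\alpha T)^{k+2n+1}.
\]
This is negligible, since $\alpha T\leq\lambda_j^{1/4}$ and $n$ is arbitrary.

For (b), the point $p$ has $0\leq\tau\leq\varepsilon t_0$, while $\tau'$ is bounded away from zero. Consider first $\varepsilon=0$. By (\ref{metric}), $\partial_X$ is then null and parallel to $\nabla\tau$. If $\sigma=\partial_X\sigma=0$, the null geodesic through $p$ is tangent to $\partial_X$. It stays in $\tau=0$ and cannot reach $p'$. By compactness, $\partial_X\sigma\neq0$ on $\sigma=0$ for all small $\varepsilon$. Integrating first in $X$ and then against $Y_j$ gives (\ref{b}).

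\paragraph{Removing the parametrix.}
The kernel $\mathsf H$ solves the wave equation up to uniformly smooth kernels, and $h$ and $h_0+h_1$ are negligible when paired with uniformly smooth forms. So (\ref{decomp}) allows us to replace $h$ by $h_0+h_1$ in $\mathsf H(\bar h,h)$. Also, $\mathsf H$ maps smooth forms to smooth forms uniformly in $\varepsilon$, so by (a) its terms containing $h_1$ are negligible.

Finally, $(W-\mathsf H)(\bar h_0,h_0)$ is negligible by (\ref{b}). Indeed, $h_0$ is supported within $O(1/T)$ of the fixed compact set $H\cap\{0\leq t\leq t_0\}$, near which $W-\mathsf H$ is smooth in the original coordinates, and $\partial_X=T^{-1}\partial_x$. We conclude that
\begin{equation}
(W-\mathsf H)(\bar h,h)=\|R\|^2+2\,{\rm Re}\,\langle B^\dagger R\rangle+\mbox{negligible}. \label{square}
\end{equation}

\paragraph{The cross term.}
We have no upper bound on $\|R\|$, since it depends on the state at late times. We shall not need one. Let $\chi_1(X)$ equal $1$ for $|X|\leq3\delta/2$ and be supported in $|X|<2\delta$. Write $B=B_++B_-$, with
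\[
B_+=F(\chi_1Qh_0),\qquad B_-=F(\chi_1(1-Q)h_0).
\]

In the original coordinates, (\ref{b}) makes $\|h_0\|_{H^{-k}}$ smaller than any given power of $1/j$ once $k$ is large. The tail $(1-\chi_1)Qh_0$ is negligible in every $C^k$. To see this, note that it involves the kernel of $Q$ only where $|x-x'|\geq\delta/2T$. There each ordinary derivative costs a factor $T$, and $\partial_X$ costs nothing, so (\ref{b}) applies. It now follows from (\ref{Q}) that $\|B_+\|$ and $\|B_-^\dagger\|$ are negligible.

By (\ref{causal}), causal curves between the supports of $B_-$ and $R$ stay inside $\mathcal B$. Energy estimates there are uniform in $\varepsilon$, because $\tau-X$ is a time function for all the metrics $g_\varepsilon$. The test form of $B_-$ is polynomially bounded in a fixed negative Sobolev norm. Hence (a) shows that the numbers $[B_-^\dagger,R]$ and $[R,R^\dagger]$ are negligible. We have
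\[
\langle B^\dagger R\rangle=\langle B_+^\dagger R\rangle+\langle RB_-^\dagger\rangle+[B_-^\dagger,R],\qquad
\|R^\dagger\|^2=\|R\|^2+[R,R^\dagger].
\]
The Cauchy--Schwarz inequality gives $|\langle B^\dagger R\rangle|\leq\kappa(1+\|R\|)$, with $\kappa$ negligible. Completing the square in (\ref{square}) proves (\ref{high}).

\smallskip
For $\alpha T>\lambda_j^{1/4}$ we use $w(\alpha,Y_j)\geq-n_0(\alpha)$, which decreases faster than any power of $\alpha T$. Thus the terms of (\ref{sum}) with $j>N=\lceil T^\nu\rceil$ add up to at least $-C/T$. Using (\ref{AA}) for the other terms, we obtain
\begin{equation}
\int f^2\mathcal P\,dv\geq\frac1\pi\int_0^\infty\sum_{j\leq N}\|A(\alpha,Y_j)\|^2\,d\alpha-C\,T^{\nu-1}. \label{low}
\end{equation}

\subsection{The superradiant contribution}

Now let the state be tempered. Fix a mode $u_\alpha$ with horizon profile $Y$ as in (\ref{profile}), and let $Y_T$ be smooth unit one-forms that converge to $Y$ in $L^2$. We prove that
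\begin{equation}
\liminf_{T\to\infty}\frac{\|A(\alpha,Y_T)\|^2}{\frac12\alpha\|f\|^2}\geq Z. \label{occupation}
\end{equation}

\paragraph{A wave packet.}
Choose $\psi(\alpha')$ smooth, equal to $1$ near $\alpha$, and compactly supported in $(0,m\Omega)$. Put
\[
u_T=\frac1{2\pi}\int\psi(\alpha')\,\hat f(\alpha'-\alpha)\,u_{\alpha'}\,d\alpha' .
\]
A term $e^{-i\alpha'z}a(\alpha')$ of (\ref{modes}) contributes $e^{-i\alpha z}(f*k)(z)$, where $k$ is a Schwartz function of integral $a(\alpha)$. The envelope $f*k$ equals $a(\alpha)f(z)+O(1/T)$, and its $i$-th derivative is $O(T^{-i})$. It is $O((T+|z|)^{-\infty})$ when $z/T$ lies outside a fixed compact neighbourhood of ${\rm supp}\,q$ in $(0,\infty)$. These estimates are relative to the size of the amplitude, and they hold for the first term with $v$ in place of $z$.

On the slab $0\leq t\leq t_0$, the in term and the field at $x\geq1$ are therefore $O((T+r)^{-\infty})$. Since $z\sim4/x$ for small $x$, the out term is also rapidly small, except for a \emph{main piece} located where $x$ is comparable to $1/T$. The out term vanishes to infinite order on $H$.

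We have $u_\alpha=(i/\alpha)\,d(\iota_\xi u_\alpha)$, and likewise for its dual. So $u_T$ and its dual have potentials that obey the same estimates. At $t=0$, extend these potentials smoothly a short distance into the black hole and cut them off there. Cut them off also at a radius of order $T$, outside the past of the part of $H$ on which $f$ is supported. This gives compactly supported Cauchy data that satisfy the constraints.

Let $\tilde u$ be the corresponding exact solution. It agrees with $u_T$ on that part of $H$. By energy estimates on the slab, it differs there from the main piece by $O(T^{-\infty})$ in every $C^k$. For $t_0$ small, its support in the slab lies in $3/4<r<CT$.

\paragraph{An approximate annihilation operator.}
With $n^b$ the future unit normal to the slices $t={\rm const}$, define
\[
c=\int\Theta'(t)\,dt\int_{t={\rm const}}T_{ab}(\bar{\tilde u},F)\,\xi^an^b .
\]
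This is a smeared field supported in the slab. Since the $\xi$-energy generates $\mathcal L_\xi$,
\begin{equation}
[c,F]=-\tfrac i2\mathcal L_\xi\bar{\tilde u},\qquad
[c,c^\dagger]=-\tfrac i2\int_{t=0}T_{ab}(\tilde u,\mathcal L_\xi\bar{\tilde u})\,\xi^an^b. \label{comm}
\end{equation}

Up to $O(T^{-\infty})$, the last integral receives only the out term on $0<x<1$. That term is a solution, vanishes on $H$, and decays in this region as $t\to\infty$. By conservation, the integral equals its total flux through $x=1$ for $t>0$, and the flux for $t<0$ is $O(T^{-\infty})$. Our normalization and Parseval's formula give
\begin{equation}
[c,c^\dagger]=\tfrac12\alpha\|f\|^2\,(1+o(1)). \label{cc}
\end{equation}
For $A=A(\alpha,Y_T)$, equations (\ref{profile}) and (\ref{comm}) give
\begin{equation}
[c,A^\dagger]=\tfrac12\alpha\|f\|^2\left(\sqrt{1+Z}+o(1)\right). \label{cA}
\end{equation}

The main piece has phase $\alpha z$, whose $x$ derivative has a fixed sign and is of order $T^2$. Its amplitude is polynomially bounded, and varies on the scale $1/T$ in $x$ and on the scale $1$ in $t$ and $y$. By nonstationary phase it is concentrated, up to $O(T^{-\infty})$, at frequencies of order $T^2$ in an arbitrarily narrow cone about one of the covectors $\pm dx$.

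These covectors are null on $H$, so $Q$ is microlocally $0$ or $1$ on that cone. We apply (\ref{Q}) to the main piece and (\ref{tempered}) to the remainder. It follows that one of $\|c\|$ and $\|c^\dagger\|$ is $O(T^{-\infty})$. As $\|c^\dagger\|^2=\|c\|^2+[c,c^\dagger]$, equation (\ref{cc}) shows that
\[
\|c\|=O(T^{-\infty}).
\]

\paragraph{The noise bound.}
The Cauchy--Schwarz inequality gives
\[
|[c,A^\dagger]|\leq\|c^\dagger\|\,\|A^\dagger\|+\|c\|\,\|A\| .
\]
Let $n_T$ be the ratio in (\ref{occupation}). By (\ref{AA}), (\ref{cc}) and (\ref{cA}), this inequality reads
\[
\sqrt{1+Z}-o(1)\leq(1+o(1))\sqrt{1+n_T}+o(1)\sqrt{n_T},
\]
which proves (\ref{occupation}). Nothing about the incident radiation has been used except (\ref{tempered}).

\subsection{The change in the indicator}

Fix $\alpha>0$ and take finitely many modes with $m\Omega>\alpha$. Project their orthonormal profiles onto the complex span of $Y_1,\dots,Y_N$ and orthonormalize. The resulting one-forms converge to the profiles as $T\to\infty$. The sum in (\ref{low}) is the trace of a nonnegative Hermitian form, so it is at least the sum over these one-forms.

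We apply (\ref{occupation}) to each of them, let the number of modes increase, and use Fatou's lemma in $\alpha$. With $\|f\|^2=T\|q\|^2$ and two helicities, the result is
\begin{equation}
\liminf_{T\to\infty}\frac1T\int q(v/T)^2\,\mathcal P\,dv\geq\frac{\|q\|^2}{2\pi}\cdot2\sum_{l\geq m\geq1}\int_0^{m\Omega}\alpha\,Z_{lm}(m\Omega-\alpha)\,d\alpha=\Gamma\|q\|^2. \label{window}
\end{equation}
For a Hadamard state that is not tempered, (\ref{low}) still gives
\begin{equation}
\int q(v/T)^2\,\mathcal P\,dv\geq-C\,T^{\nu-1}. \label{window0}
\end{equation}

To include the beginning of the experiment, now let $q$ be smooth, nonincreasing and compactly supported on $[0,\infty)$, and equal to $1$ near $0$. Define
\begin{equation}
\overline{\delta(CCC)}(T)=\int_0^\infty p(s)\;\delta(CCC)(sT)\,ds=4M\int_0^\infty q(v/T)^2\,\mathcal P\,dv, \label{average}
\end{equation}
where $p=-(q^2)'$ is a probability density. This is an average of the accumulated change over final times of order $T$.

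Choose $q_1\in C_c^\infty(0,\infty)$ with $\sum_{k\in\mathbb Z}q_1(2^ks)^2=1$, and split $q^2$ accordingly. Apart from finitely many windows of the kind already treated, the pieces are $q_1(2^kv/T)^2$. Those with $2^{-k}T$ below a fixed large number contribute $O(1)$ in total. To the others we apply (\ref{window0}) with $\nu=1/2$, whose errors form a bounded geometric sum, or (\ref{window}) with any rate smaller than $\Gamma$.

Finally, $F-F^{\rm cl}$ has the same commutator and field equations as $F$. Its two-point function is Hadamard, and is tempered if $W$ is. Its flux differs from $\mathcal P$ by the classical flux of $F^{\rm cl}$. Applying the argument to $F-F^{\rm cl}$ gives our result.

\begin{theorem}
Let the quantized test electromagnetic field on extremal Kerr spacetime be in a Hadamard state, and let
\[
\overline{\delta(CCC)}_{\rm cl}(T)=4M\int_0^\infty q(v/T)^2\int|E^{\rm cl}|^2\,dA\,dv\geq0
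\]
be the classical contribution of its mean field. There is a constant $C$, depending on the state and on $q$, such that for all $T\geq M$,
\begin{equation}
\overline{\delta(CCC)}(T)\geq\overline{\delta(CCC)}_{\rm cl}(T)-C .
\end{equation}
If the state is tempered, then
\begin{equation}
\liminf_{T\to\infty}\frac{\overline{\delta(CCC)}(T)-\overline{\delta(CCC)}_{\rm cl}(T)}{T}\;\geq\;4M\,\Gamma\int_0^\infty q(s)^2ds\;>\;0, \label{final}
\end{equation}
where $\Gamma$ is the state-independent constant (\ref{Gamma}).
\end{theorem}

The classical term is the expression of \cite{duztas}, and (\ref{final}) adds to it a strictly positive margin. In every tempered Hadamard state the averaged indicator tends to $+\infty$, and $\limsup_{v\to\infty}\delta(CCC)(v)/v\geq4M\Gamma$. In particular, no such state makes the horizon flux vanish at late times.

The theorem concerns expectation values on a fixed background. It does not exclude transient negative values, and the time after which the linear growth dominates depends on the state. The constant $\Gamma$ is the value given by the mode sum for an isolated extremal black hole with nothing incident on it \cite{unruh,page}. We therefore expect it to be optimal, but we have not proved that a Hadamard state attains it.

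Superradiance thus plays two roles. Classically it prevents the absorption of the modes with $0<\omega<m\Omega$, which carry too much angular momentum. In the quantum theory, amplifying these modes necessarily adds noise, and no incident light can remove it. That noise drives the black hole away from extremality.

\begin{thebibliography}{99}
\bibitem{penrose} R. Penrose, Riv. Nuovo Cim. \textbf{1}, 252 (1969)
\bibitem{wald} R.M. Wald, Ann. Phys. \textbf{82}, 548 (1974)
\bibitem{duztas} K. D\"uzta\c{s}, Electromagnetic field and cosmic censorship, Gen. Relativ. Gravit. \textbf{46}, 1709 (2014)
\bibitem{nqv} J. Nat\'ario, L. Queimada, R. Vicente, Class. Quantum Grav. \textbf{33}, 175002 (2016)
\bibitem{sw} J. Sorce, R.M. Wald, Phys. Rev. D \textbf{96}, 104014 (2017)
\bibitem{sang} A. Sang, J. Jiang, JHEP \textbf{09}, 095 (2021)
\bibitem{fyy} H. Furugori, D. Yoshida, K. Yoshimura, Trapped surface as a cosmic censor, arXiv:2606.13592
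\bibitem{fr1} L.H. Ford, T.A. Roman, Phys. Rev. D \textbf{41}, 3662 (1990)
\bibitem{fr2} L.H. Ford, T.A. Roman, Phys. Rev. D \textbf{46}, 1328 (1992)
\bibitem{sharp} Sharp bounds on violations of weak cosmic censorship by quantum negative energy, arXiv:2612.20685
\bibitem{fewrom} C.J. Fewster, T.A. Roman, Phys. Rev. D \textbf{67}, 044003 (2003)
\bibitem{wy} R.M. Wald, U. Yurtsever, Phys. Rev. D \textbf{44}, 403 (1991)
\bibitem{rosso} F. Rosso, Achronal averaged null energy condition for extremal horizons and (A)dS, arXiv:2005.06476
\bibitem{matsas} G.E.A. Matsas, A.R.R. da Silva, Phys. Rev. Lett. \textbf{99}, 181301 (2007)
\bibitem{hod} S. Hod, Return of the quantum cosmic censor, arXiv:0810.0079
\bibitem{sd} \.I. Semiz, K. D\"uzta\c{s}, Weak cosmic censorship, superradiance and quantum particle creation, arXiv:1507.03744
\bibitem{sc} A.A. Starobinsky, S.M. Churilov, Sov. Phys. JETP \textbf{38}, 1 (1974)
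\bibitem{unruh} W.G. Unruh, Phys. Rev. D \textbf{10}, 3194 (1974)
\bibitem{page} D.N. Page, Phys. Rev. D \textbf{14}, 3260 (1976)
\bibitem{bm} J.D. Bekenstein, A. Meisels, Phys. Rev. D \textbf{15}, 2775 (1977)
\bibitem{pw} P. Panangaden, R.M. Wald, Phys. Rev. D \textbf{16}, 929 (1977)
\bibitem{kw} B.S. Kay, R.M. Wald, Phys. Rep. \textbf{207}, 49 (1991)
\bibitem{fewster} C.J. Fewster, Class. Quantum Grav. \textbf{17}, 1897 (2000)
\bibitem{fh} K. Fredenhagen, R. Haag, Commun. Math. Phys. \textbf{127}, 273 (1990)
\bibitem{caves} C.M. Caves, Phys. Rev. D \textbf{26}, 1817 (1982)
\bibitem{bh} J.M. Bardeen, G.T. Horowitz, Phys. Rev. D \textbf{60}, 104030 (1999)
\bibitem{teuk} S.A. Teukolsky, Astrophys. J. \textbf{185}, 635 (1973)
\bibitem{tp} S.A. Teukolsky, W.H. Press, Astrophys. J. \textbf{193}, 443 (1974)
\bibitem{chandra} S. Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983)
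\bibitem{olver} F.W.J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974)
\bibitem{tdc} R. Teixeira da Costa, Commun. Math. Phys. \textbf{378}, 705 (2020), arXiv:1910.02854
\bibitem{dl} C. Dappiaggi, B. Lang, Lett. Math. Phys. \textbf{101}, 265 (2012), arXiv:1104.1374
\bibitem{radz} M.J. Radzikowski, Commun. Math. Phys. \textbf{179}, 529 (1996)
\bibitem{sv} H. Sahlmann, R. Verch, Rev. Math. Phys. \textbf{13}, 1203 (2001)
\bibitem{fp} C.J. Fewster, M.J. Pfenning, J. Math. Phys. \textbf{44}, 4480 (2003)
\bibitem{svw} A. Strohmaier, R. Verch, M. Wollenberg, J. Math. Phys. \textbf{43}, 5514 (2002)
\bibitem{fnw} S.A. Fulling, F.J. Narcowich, R.M. Wald, Ann. Phys. \textbf{136}, 243 (1981)
\bibitem{hw} S. Hollands, R.M. Wald, Commun. Math. Phys. \textbf{223}, 289 (2001)
\bibitem{friedlander} F.G. Friedlander, \emph{The Wave Equation on a Curved Space-Time} (Cambridge University Press, 1975)
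\end{thebibliography}

\end{document}
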